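# Quotients of K3 Surfaces by Involutions in Every Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** D.-Q. Zhang constructed the non-symplectic involutions of complex K3 surfaces having a fixed curve from log del Pezzo surfaces and rational elliptic surfaces. We extend his theorem to all characteristics, the main case being characteristic two. There we show that an involution fixes at most 19 curves, determine the pairs attaining this bound, and find the 66 invariant lattices of involutions with a fixed curve. We also prove that every involution of a K3 surface in characteristic two lifts to characteristic zero.

## Introduction

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p\ge 0$. Let $\sigma$ be an involution of $X$, with fixed scheme $X^\sigma$ and quotient map $\pi:X\to S:=X/\sigma$. When $p\neq2$, the sign by which $\sigma$ acts on a regular 2-form decides whether $S$ is birational to a K3 surface. For $k=\mathbf C$ and the sign $-1$, Zhang [Z, Theorems 1 and 3] recovered $\pi$ from a simpler double covering and described the pairs with the largest number of fixed curves, which is ten.

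When $p=2$ there is no sign, and $\pi$ is wildly ramified along the fixed curves. Our aim is a structure theorem that includes this case.

A *log del Pezzo surface of index $\le2$* is a klt projective surface on which $-2K$ is ample and Cartier. A *Halphen surface of index $j$* is a smooth rational surface with a relatively minimal genus one fibration, possibly quasi-elliptic, whose fibre class is $-jK$ (see [CD]).

**Theorem 1.** *Assume that $S$ is not birational to a K3 surface.*

(1) *$S$ is smooth. It is an Enriques surface if $X^\sigma=\emptyset$, and is rational otherwise.*

(2) *If $X^\sigma\ne\emptyset$, then $\pi$ is the canonical resolution (Definition 1.1) of a double covering $\pi_c:X_c\to S_c$, where $S_c$ is a log del Pezzo surface of index $\le2$ or a Halphen surface of index $\le 2$.*

(3) *For $p=2$, the covering $\pi_c$ has one of the following forms.*

- Case (a). *$S_c$ is log del Pezzo, and $X_c$ is $z^2+sz=b$ with $0\ne s\in H^0(-K_{S_c})$ and $b\in H^0(-2K_{S_c})$.*
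- Case (b). *$S_c$ is Halphen, and $X_c$ has an equation of the same form.*
- Case (c). *$S_c$ is a rational elliptic surface $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$ with $a_1\neq0$, and $X_c$ is $z^2+a_1z=x+q$. Here $a_i$ and $q$ are binary forms of degrees $i$ and $2$, and near the zero section the coordinate $z$ is replaced by $z+y/x$.*

*Conversely, every such covering with at worst rational double points comes from a K3 surface with an involution fixing a curve.*

**Remark 2.** (1) For $p=0$ this is Zhang's theorem; see also [Ni, AN]. For odd $p$ it follows from his method and from the lifting of tame involutions (compare [J]). Log del Pezzo surfaces of index two are classified in every characteristic in [Na].

(2) For $p=2$ the closest earlier work is by Dolgachev and Keum [DK]. They settled the case of a finite fixed locus. When a curve is fixed, they proved that $X^\sigma$ is connected and that $S$ is a rational anticanonical surface with at worst rational singularities. They also divided the actions according to the Iitaka dimension of $X^\sigma$, as we do below. Translations by 2-torsion sections are studied in [IL].

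**Theorem 3.** *Let $p=2$ and suppose that $\sigma$ fixes a curve.*

(1) *$X^\sigma$ is a divisor $R$ of one of three types.*

- Type(Big). *$R=M+C$, where $M$ is nef and big and $C$ is a sum of $n\geq0$ disjoint $(-2)$-curves orthogonal to $M$.*
- Type(Ell). *The support of $R$ is a fibre of an elliptic fibration. This fibre is smooth, of type $I_{2n}$ with $1\le n\le9$, or of type $IV^*$.*
- Type(Exc). *$R=2\Gamma$, where $\Gamma$ is a reduced configuration of $(-2)$-curves of type $A_1$, $A_2$ or $D_4$.*

*All the listed fibres and Dynkin diagrams occur.*

(2) *The number $m$ of irreducible fixed curves is at most $19$, and every value $1\le m\le 19$ occurs.*

(3) *The pairs with $m=19$ are exactly the elliptic K3 surfaces*
$$y^2+t^3y=x^3+t^7+\lambda t^5,\qquad \sigma(x,y,t)=(x,y+t^3,t),\qquad \lambda\in k^*.$$
*Different values of $\lambda$ give non-isomorphic pairs.*

Thus the extremal surfaces are the Kummer surfaces of products of the supersingular elliptic curve with an ordinary one. The involution is induced by $(-1,1)$.

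**Theorem 4.** *Let $p=2$, let $W$ be the ring of Witt vectors of $k$, and let $\sigma$ be any involution of $X$.*

(1) *The pair $(X,\sigma)$ has a projective lifting to a finite extension of $W$.*

(2) *A pair of Type(Big) or Type(Ell) lifts to $W$ itself, with a non-symplectic involution on the generic fibre.*

(3) *For a pair of Type(Exc), $X$ is supersingular, and the involution on the generic fibre of every lifting to characteristic zero is symplectic.*

An even hyperbolic 2-elementary lattice $N$ is determined by a triple $(r,a,\delta)$ [Ni]. Here $r$ is the rank, $N^\vee/N\cong(\mathbf Z/2)^a$, and $\delta$ is $0$ or $1$ according as all norms on $N^\vee$ are integers or not.

**Theorem 5.** *Let $p=2$. Exactly $66$ lattices occur as $\operatorname{Pic}(X)^\sigma$ for an involution fixing a curve. They are the $63$ even hyperbolic 2-elementary lattices with $r+a\le20$ other than $(10,10,0)$, together with*
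$$(14,12,0),\qquad(14,10,0),\qquad(14,8,0).$$
*The last three correspond to the diagrams $A_1,A_2,D_4$ of Type(Exc).*

**Remark 6.** Nikulin's list over $\mathbf C$ has 75 members [Ni], of which $(10,10,0)$ belongs to free involutions. The eleven members with $r+a=22$ disappear in characteristic two, and three lattices appear which are not in his list. These three have a smooth rational quotient, yet they are specializations of symplectic involutions. Automorphisms of ordinary K3 surfaces were already known to lift [Sr].

In §1 we prove that the quotient is smooth and separate the three types. Their models are constructed in §§2–4. The extremal pairs are found in §5 and the liftings in §6. The theorems are deduced in §7.

## §1. Preliminaries

Until §7 we assume $p=2$. For standard facts on K3 surfaces we refer to [Hu]. In particular, a nef and big divisor has no $H^1$, and a non-zero nef divisor of square zero is a multiple of a genus one pencil. The fibre class of such a pencil is primitive.

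**Definition 1.1.** Let $\pi_c:X_c\to S_c$ be a separable double covering of a normal surface by a K3 surface with at worst rational double points. The covering involution acts on the minimal resolution $X$. Following [Z], we call $X\to X/\sigma$ the *canonical resolution* of $\pi_c$.

Any birational morphism $\nu:S\to S_c$ onto a normal projective surface gives such a covering. Indeed, the normalization $X_c$ of $S_c$ in $k(X)$ is obtained from $X$ by contracting a negative definite set of curves.

**Lemma 1.2.** *The surface $S$ is Gorenstein, and there is an exact sequence*
$$0\to\mathcal O_S\to\pi_*\mathcal O_X\to\omega_S\to\mathcal T\to0$$
*in which $\mathcal T$ has finite length $2\chi(\mathcal O_S)-2$.*

*Proof.* The first assertion follows from an argument of Artin [A2]. At a fixed point choose coordinates $u,v$ such that the linear part of $v$ is proportional to neither that of $u$ nor that of $\sigma u$. Then $k[[u,v]]$ is free of rank four over $k[[u\cdot\sigma u,\ v\cdot\sigma v]]$. The invariant ring is normal, hence free of rank two over this regular subring. So it is a hypersurface ring.

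A generator $\omega$ of $\omega_X$ is invariant, because $1$ is the only square root of $1$ in $k$. Thus $\omega$ is the pull-back of a rational form $\eta$ on $S$. Consider the duality trace
$$\pi_*\mathcal O_X\cong\pi_*\omega_X=\mathcal Hom(\pi_*\mathcal O_X,\omega_S)\longrightarrow\omega_S .$$
It sends $h$ to $(h+\sigma h)\eta$, so its kernel is $\mathcal O_S$. It is surjective over the smooth locus of $S$, where $\pi$ is flat and $\mathcal O_S$ is locally a direct summand of $\pi_*\mathcal O_X$. The length is given by $\chi(\mathcal O_X)=2$ and $\chi(\omega_S)=\chi(\mathcal O_S)$. ∎

**Lemma 1.3.** (1) *If $X^\sigma$ is empty, then $S$ is an Enriques surface.*

(2) *If $X^\sigma$ is finite and non-empty, then $S$ is a K3 surface with rational double points, and $X^\sigma$ has length $8$.*

(3) *If $\sigma$ fixes a curve, then $S$ is smooth and rational, and the sequence*
$$0\to\mathcal O_S\to\pi_*\mathcal O_X\to\omega_S\to0\tag{1.1}$$
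*is exact. Moreover $X^\sigma=R:=\pi^*A$ for a divisor $A=\operatorname{div}(s)\in|-K_S|$.*

*Proof.* Part (1) and the first assertion of (2) are [DK, Theorem 2.4 and Remark 2.6]. In case (2), $\mathcal T$ therefore has length two. At an isolated fixed point we have Artin's normal form [A2]
$$u^2+\alpha u=x,\quad v^2+\beta v=y,\quad \sigma(u,v)=(u+\alpha,v+\beta),\qquad \alpha,\beta\in k[[x,y]].$$
The invariants are generated over $k[[x,y]]$ by $\beta u+\alpha v$, and the image of the trace is the ideal $(\alpha,\beta,\beta u+\alpha v)$. So the local length of $\mathcal T$ is that of $k[[x,y]]/(\alpha,\beta)$. The local length of $X^\sigma$ is four times as large, which proves (2).

In case (3), $-\pi^*K_S$ is the class of the ramification divisor, which is effective and non-zero. Hence $H^0(jK_S)=0$ for $j>0$, and $\chi(\mathcal O_S)=1-h^1(\mathcal O_S)$. Lemma 1.2 now forces $h^1(\mathcal O_S)=0$ and $\mathcal T=0$. Since $\omega_S$ is invertible, (1.1) shows that $\pi$ is flat. So $S$ is smooth, and it is rational by Castelnuovo's criterion.

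The map $1+\sigma$ factors through a homomorphism $s:\omega_S\to\mathcal O_S$. Locally $X$ has an equation $z^2+sz=b$, with $\sigma z=z+s$. Thus $s$ generates the ideal of $X^\sigma$. ∎

From now until the end of §5, $\sigma$ fixes a curve. The equation $z^2+sz=b$ holds globally whenever (1.1) splits, for instance when $H^1(-K_S)=0$. Two further remarks will be used.

First, let $\nu:S\to S'$ be a birational morphism to a smooth surface. The normalization of $S'$ in $k(X)$ is flat over $S'$ and satisfies the analogue of (1.1), with $\nu_*A$ in place of $A$. This can be checked outside a finite set.

Second, a flat double covering of $S$ with function field $k(X)$ which satisfies (1.1) is $X$ itself. Indeed, an injection between vector bundles of equal rank and determinant is an isomorphism.

Call a curve $B\subset X$ *double* if $\pi^*\pi(B)=2B$. Double curves are fixed. Every other $\sigma$-stable curve is the pull-back of its image. Such a curve may also be fixed, and then it maps inseparably to its image.

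**Lemma 1.4.** *Let $w$ be the number of double curves. The lattice $N=\operatorname{Pic}(X)^\sigma$ is 2-elementary, with*
$$r=10-R^2/2,\qquad a=r-2w,$$
*and $\delta=0$ if and only if $R\in2N$.*

*Proof.* An involution of a projective space has a fixed point, so every invariant class is represented by an invariant divisor. Hence $N$ is generated by $\pi^*\operatorname{Pic}S$ and the double curves. A rational function with invariant divisor is itself invariant, since $p=2$. So the double curves form a basis of $N/\pi^*\operatorname{Pic}S$ over $\mathbf F_2$.

The lattice $\operatorname{Pic}S$ is unimodular of rank $10-K_S^2$, and $\pi^*$ doubles its form. This gives $r$, the discriminant of $N$, and the inclusion $N^\vee\subset\frac12\pi^*\operatorname{Pic}S$. For $y=\frac12\pi^*x\in N^\vee$ we have $2y^2=x^2\equiv-K_S\cdot x=R\cdot y \pmod 2$, which gives the last assertion. ∎

**Lemma 1.5.** *Let $Z$ be a non-zero effective divisor on $S$ with negative definite support. If $p_a(Z)\ge1$, then $A\le Z$.*

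*Proof.* Riemann–Roch gives $h^0(K_S+Z)\ge p_a(Z)$. So some member of $|Z|$ contains $A$, and $Z$ is the only member. ∎

**Lemma 1.6.** *One of the following holds.*

(1) *$R=2\Gamma$ with $\Gamma$ reduced of type $A_1$, $A_2$ or $D_4$. Accordingly, $A$ is a cuspidal curve of arithmetic genus one and square $-4$; or the sum of two $(-4)$-curves meeting at one point with multiplicity two; or $2H+D_1+D_2+D_3$, where the $(-1)$-curve $H$ meets each of three disjoint $(-4)$-curves $D_i$ once.*

(2) *The double $(-2)$-curves $C_1,\dots,C_n$ are disjoint, and their images $D_i$ are smooth $(-4)$-curves. With $C=\sum C_i$, the divisor $M=R-C$ is effective, non-zero and nef, and $M\cdot C_i=0$.*

*Proof.* Let $G=\pi^*H$ be a stable $(-2)$-curve which is not double. Then $H$ is smooth by flatness, so it is a $(-1)$-curve. The image $D_i$ of a double $(-2)$-curve $C_i$ has square $-4$. By adjunction,
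$$R\cdot G=2,\qquad R\cdot C_i=-2-2p_a(D_i).\tag{1.2}$$

If some $D_i$ is singular, Lemma 1.5 gives $A=D_i$. This curve has arithmetic genus one, and it is cuspidal because $C_i\to D_i$ is bijective. This is the case $A_1$. Assume from now on that all $D_i$ are smooth.

Suppose that $C_1$ meets $C_2$. Since $R\cdot(C_1+C_2)<0$, their sum is not nef. So $C_1\cdot C_2=1$ and $D_1\cdot D_2=2$. Then $p_a(D_1+D_2)=1$, and Lemma 1.5 gives $A=D_1+D_2$. This is the case $A_2$.

Now let the $C_i$ be disjoint. They have even multiplicities in $R=\pi^*A$, so $M$ is effective and non-zero. Also $M\cdot C_i=0$. If $M$ is not nef, there is a fixed $(-2)$-curve $G=\pi^*H$ with $G\cdot C\ge3$.

If $G\cdot C_i\ge2$ for some $i$, then $G+C_i$ is nef and orthogonal to $R$. It is then orthogonal to each component of $R$, which gives the contradiction $G\cdot C=2$. So $G$ meets three curves $C_1,C_2,C_3$ once each. The divisor $Z=2H+D_1+D_2+D_3$ has negative definite support and $p_a(Z)=1$. Thus $A\le Z$, and $A\cdot H=1$ gives $A=Z$. This is the case $D_4$. ∎

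**Definition 1.7.** The pair is of *Type(Exc)* in case (1). In case (2) it is of *Type(Big)* if $M^2>0$, and of *Type(Ell)* if $M^2=0$. In case (2) we write $D=\sum D_i$ and $M^2=2g-2$. Since $w\ge n$, Lemma 1.4 gives
$$r=11-g+n,\qquad 0\le a\le r-2n=11-g-n.\tag{1.3}$$

## §2. Log del Pezzo surfaces of index $\le 2$

In this section the pair is of Type(Big). Put $P=\pi_*M\sim-2K_S-D$, so that $\pi^*P=2M$. Let $d$ be an equation of $D$.

**Lemma 2.1.** *There is a birational morphism $\nu:S\to S_c$ onto a log del Pezzo surface of index $\le2$.*

*Proof.* As in [Z, Lemma 3.4], contract all curves on $X$ orthogonal to $M$. We obtain a surface $X_c$ with rational double points, on which $M$ descends to an ample line bundle. Put $S_c=X_c/\sigma$. The norm of that line bundle is an ample line bundle on $S_c$ whose pull-back to $S$ is $P$.

Since $\nu$ contracts $D$, it follows that $-2K_{S_c}$ is ample and Cartier, and that $\nu^*K_{S_c}=K_S+\frac12D$. As $D$ is smooth, $S_c$ is klt. ∎

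**Lemma 2.2.** *We have $H^1(K_S+P)=H^1(P)=0$. The surface $X$ has a global equation $z^2+sz=b$ with*
$$s\in d\cdot H^0(K_S+P),\qquad b\in d\cdot H^0(P).$$
*In particular, $X_c\to S_c$ is as in Case (a).*

*Proof.* Twist (1.1) by $-P$. Since $H^0(K_S-P)=0$ and $H^1(X,-2M)=0$, we get $H^1(-P)=0$. By duality, $H^1(K_S+P)=0$.

The curve $D$ lies in the base loci of $|-K_S|$ and $|-2K_S|$, because $K_S\cdot D_i=2$. We have $P^2=4g-4$ and $K_S\cdot P=2-2g$, so Riemann–Roch yields
$$h^0(-K_S)=h^0(K_S+P)=g,\qquad h^0(X,R)=h^0(X,M)=g+1.$$
Thus, in the twist of (1.1) by $-K_S$, the section $1$ of $\mathcal O_S$ lifts. So (1.1) splits and we obtain the equation.

The splitting makes $H^1(P)$ a summand of $H^1(X,2M)=0$. Finally, the equation descends to $S_c$ outside a finite set, and hence everywhere by reflexivity. ∎

## §3. Halphen surfaces of index $\le 2$

**Lemma 3.1.** *Let $|F|$ be a $\sigma$-invariant genus one pencil on $X$ with $F\cdot R=0$. Then the relatively minimal model $\nu:S\to S_c$ of the induced fibration is a Halphen surface of index $\le2$.*

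*Proof.* A fibre $F_S$ on $S$ pulls back to the class $F$ or $2F$. So $K_S\cdot F_S=0$, and $S_c$ is a Halphen surface of some index $j$. Since $F_S\sim-j\nu^*K_{S_c}$ and $F$ is primitive, $j\le2$. ∎

**Lemma 3.2.** *Let $\nu:S\to S_c$ be a birational morphism onto a Halphen surface of index $\le2$, and put $A_c=\nu_*A$. Then $X_c\to S_c$ is as in Case (b) or Case (c).*

*In Case (b), it is birationally the base change $u^2+u=t$, where $A_c$ lies over $t=\infty$. If moreover the index is one, its equation can be written $z^2+sz=ss'$ for a basis $s,s'$ of $H^0(-K_{S_c})$. In Case (c), the generic fibre remains geometrically integral.*

*Proof.* If the index is two, then $h^0(-K_{S_c})=\chi(-K_{S_c})=1$. So $H^1(-K_{S_c})=0$ and we are in Case (b). As $X$ is irreducible, $s^2$ and $b$ form a basis of $H^0(-2K_{S_c})$. Take $u=z/s$ and $t=b/s^2$.

If the index is one, contract a section $O$. This gives a weak del Pezzo surface $S'$ of degree one, with $H^1(-K_{S'})=0$. Its anticanonical ring has generators $t_0,t_1,x,y$ of degrees $1,1,2,3$, subject to a Weierstrass equation. The covering of $S'$ is therefore
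$$z^2+sz=\gamma x+q,$$
with $\gamma\in k$ and binary forms $s,q$ of degrees $1,2$.

If $\gamma=0$, adding a linear form to $z$ makes $q=ss'$. Irreducibility shows that $s,s'$ are independent. Take $u=z/s$ and $t=s'/s$.

If $\gamma\ne0$, rescale $z$ so that $\gamma=1$. For $z'=z+y/x$ we find
$$z'^2+sz'=(s+a_1)\frac yx+q+a_2+\frac{a_3y+a_4x+a_6}{x^2}.\tag{3.1}$$
The covering is étale at the generic point of $O$. There $y/x$ has a simple pole, and the other terms are regular. Hence $s=a_1$, which is Case (c).

On the geometric generic fibre, $x+q$ is not of the form $h^2+a_1h$, since $h$ would have a single simple pole. This proves the last assertion. ∎

**Lemma 3.3.** *Let the pair be of Type(Ell). Then the pencil defined by $M$ gives a model as in Lemma 3.2. For some fibre $F_\infty$ on $X$, one of the following holds.*

(1) *Case (b), index one; $S=S_c$, the curves $A$ and $F_\infty$ are smooth, and $R=2F_\infty$.*

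(2) *Case (b), index one; $R=F_\infty+C$, and $(A_c,F_\infty)$ has type $(I_n,I_{2n})$ with $1\le n\le9$, or type $(IV,IV^*)$.*

(3) *Case (b), index two; $S=S_c$, the curves $A$ and $F_\infty$ are smooth, and $R=F_\infty$.*

(4) *Case (c); $S=S_c$, the curves $A$ and $F_\infty$ are smooth, and $R=F_\infty$.*

*Proof.* Since $M\cdot R=0$, Lemmas 3.1 and 3.2 apply. The divisor $A_c$ is a fibre or a half-fibre, and $A\le\nu^*A_c$. Hence $R\le2F_\infty$ for one fibre $F_\infty$. Moreover $R\le F_\infty$ unless we are in Case (b) with index one. Since $M^2=0$, the divisor $M$ is a positive integral multiple of $F_\infty$.

Suppose that $n>0$. Then $R>F_\infty$, so we are in Case (b) with index one, and $R=F_\infty+C$. By (1.2), every component $G$ of $F_\infty$ outside $C$ satisfies $G\cdot C=2$.

Two such components are pull-backs, so their intersection number is even. They cannot meet, for they would then fill up the fibre. Thus the dual graph is bipartite, and every vertex outside $C$ has valence two. Among Kodaira's fibres, only $I_{2n}$, $III$ and $IV^*$ have this property.

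In type $III$, the curves $G$ and $C_1$ would be tangent. But $d\pi$ kills the tangent lines of the fixed curve $G$, whereas $C_1\to D_1$ is an isomorphism. So this type is impossible. Contracting the $(-1)$-curves in the image of $F_\infty$ gives the stated types of $A_c$. Finally $n\le9$, because $\rho(S_c)=10$.

Suppose that $n=0$. Then $K_S^2=0$, so $S=S_c$. By (1.2), $F_\infty$ is irreducible. In Case (b) with index one, the surface $z^2+sz=ss'$ would be singular above any singular point of $A$. This gives (1).

In the other cases, $\pi^*A=F_\infty$ is reduced. Assume that $A$ is singular. For index two, $b$ has no zero on $A$, so it is a square on the normalization $\mathbf P^1$. In Case (c), $A$ has an equation $y^2=(\text{cubic in }x)$, so $x$ is a square in $k(A)$. Either way $\pi^*A$ is non-reduced, a contradiction. Hence $A$ is elliptic, and so is the curve $F_\infty$ which dominates it. ∎

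**Example 3.4.** Let $S_c$ be a rational elliptic surface with a section. Let $A_c=\{s=0\}$ be a fibre which is smooth, of type $I_n$, or of type $IV$. The covering $z^2+sz=ss'$ has an $A_1$ point above each node of $A_c$ and a $D_4$ point above a triple point. It is smooth elsewhere.

For $I_n$, the surface $S$ is the blow-up of the nodes, and $A$ is a reduced cycle of $2n$ curves. Thus
$$m=2n,\qquad (r,a)=(10+n,10-n).$$
All $1\le n\le9$ occur. Indeed, $y^2+xy+t^3y=x^3+a_2x^2+a_6$ has discriminant $a_6+a_2t^6+t^9+t^{12}$, and any singular fibre at $t=0$ is multiplicative.

For $IV$, which occurs on $y^2+txy+ty=x^3$, the fibre on $X$ has type $IV^*$ and its three tips are fixed. This excludes Type(Exc), so $R=F_\infty+C$. All multiplicities of this divisor are even, and Lemma 1.4 gives the invariants $(14,6,0)$.

## §4. The exceptional pairs

**Lemma 4.1.** *For a pair of Type(Exc), $S$ dominates a Halphen surface of index $\le2$ on which $A_c$ has type $II$, $III$ or $IV$.*

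*Proof.* We have $K_S^2=-4$. In the case $D_4$, first contract $H$, so that the anticanonical curve consists of three concurrent $(-3)$-curves.

As long as $K^2<0$ there is a $(-1)$-curve. If it is not a component of the anticanonical curve, it meets that curve transversally at one smooth point. Its contraction raises the square of one component by one. Contractions of this kind over different components are independent of each other.

In the case $A_1$, four such contractions give type $II$.

In the case $A_2$, after at most four steps either both components have been raised twice, or one has been raised three times. The first alternative gives type $III$. In the second, undo the contractions over the other component and contract the component of square $-1$. This gives type $II$.

In the case $D_4$, after at most three steps either each component has been raised once, or one has been raised twice. The first alternative gives type $IV$. In the second, undo the other contractions and contract the component of square $-1$. This gives type $III$.

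In every case $\mathcal O_{A_c}(A_c)$ lies in $\operatorname{Pic}^0(A_c)=\mathbf G_a(k)$, so its order $j$ is $1$ or $2$. The restriction sequences for $A_c$ and $2A_c$ show that $|jA_c|$ is a pencil without base points. Hence $S_c$ is Halphen of index $j$. ∎

**Lemma 4.2.** *In the cases $A_1,A_2,D_4$, the lattice $N$ has invariants $(14,12,0)$, $(14,10,0)$, $(14,8,0)$ respectively. No 2-elementary sublattice of finite index in $N$ embeds primitively in the K3 lattice. The surface $X$ has infinite height.*

*Proof.* We have $R^2=-8$ and $R\in2N$, while $w=1,2,3$ respectively. Lemma 1.4 gives the invariants.

Suppose that such a sublattice embeds. Its orthogonal complement has rank eight, so its discriminant group has length at most eight. The sublattice is therefore $N=(14,8,0)$ itself. Halving the form on the complement gives an even unimodular lattice of signature $(2,6)$, which does not exist.

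A K3 surface of finite height lifts to characteristic zero with its whole Picard group [LM, Corollary 4.2]. This would give a primitive embedding of $N$. ∎

**Example 4.3.** For $(\varepsilon,\varepsilon')=(0,1),(1,0),(0,0)$ consider
$$y^2+txy+ty=x^3+\varepsilon tx+\varepsilon't,\qquad z^2+tz=x .$$
The first equation defines a rational elliptic surface whose fibre at $t=0$ has type $II$, $III$, $IV$ respectively. The second defines a covering of its Weierstrass model, étale outside that fibre.

At smooth points of the cuspidal cubic over $t=0$, formula (3.1) reads
$$z'^2+tz'=th,\qquad h=(y+\varepsilon x+\varepsilon')/x^2.$$
In the parameter $\tau=x/y$ of the cubic, $h$ restricts to $\tau+\varepsilon\tau^2+\varepsilon'\tau^4$, which has simple zeros. So only $A_1$ points arise there.

At the origin, eliminate $x$. The resulting equation either has a linear term or has quadratic part $y^2+ty$. So that point is smooth or of type $A_j$.

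We obtain a K3 surface with an involution whose fixed curves lie over $t=0$. It is not of Type(Big), and Lemma 3.3(4) excludes Type(Ell).

In the first two examples, $x$ is a local coordinate of $S_c$ at the singular point of $A_c$; for type $III$ one sees this by blowing up the origin. So $X_c$ is smooth there, and $A$ retains the cusp or the tangency. These are the cases $A_1$ and $A_2$. In the third example $A$ has at least three components, which gives $D_4$.

## §5. Pairs with many fixed curves

**Lemma 5.1.** *We have $m\le19$. If $m=19$, then $N\cong U\oplus E_8^2$, and $M\cdot B\le1$ for every fixed curve $B$.*

*Proof.* By Lemmas 1.6 and 3.3, $m\le18$ unless the pair is of Type(Big). Assume that it is. At most $M\cdot R=2g-2$ fixed curves have positive intersection with $M$.

A fixed curve $G$ orthogonal to $M$ and not contained in $C$ satisfies $G\cdot C=2$, by (1.2). The curves orthogonal to $M$ form a forest. So there are at most $n-1$ such curves $G$ if $n>0$, and none if $n=0$.

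If $n=0$, then $g\le10$ by (1.3), and $m\le18$. If $n>0$, then (1.3) gives
$$m\le(2g-2)+(2n-1)\le19 .$$

Suppose that $m=19$. Then $a=0$, so $N$ is even unimodular and $(r,g)=(2,10),(10,6)$ or $(18,2)$. The fixed curves orthogonal to $M$ form a connected tree, whose reduced sum $\Gamma$ has square $-2$. Moreover $M=\Sigma+Z$, where $Z$ is supported on $\Gamma$ and $\Sigma$ is a sum of $2g-2$ distinct curves $B$ with $M\cdot B=1$.

Each $B$ has multiplicity one in $R$, so it is a pull-back and $R\cdot B$ is even. Hence $B$ meets $C$. Also $Z\cdot B\le M\cdot B-B^2\le3$. Using $M\cdot Z=M\cdot\Gamma=0$, we get
$$-Z^2=Z\cdot\Sigma\le3(2g-2),\qquad -Z\cdot\Gamma=\Sigma\cdot\Gamma\ge2g-2 .$$
The Cauchy–Schwarz inequality $(Z\cdot\Gamma)^2\le Z^2\,\Gamma^2$ gives $2g-2\le6$. Therefore $(r,g)=(18,2)$. ∎

**Lemma 5.2.** *Suppose that $N\cong U\oplus E_8^2$. Then $\sigma$ is the inversion of an elliptic surface*
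$$y^2+\alpha txy+\beta t^3y=x^3+c_2t^2x^2+c_4t^4x+c_5t^5+c_6t^6+c_7t^7,\qquad c_5c_7\ne0 .$$
*For any such presentation, $m=19$ if and only if $\alpha=0$.*

*Proof.* Choose a primitive isotropic effective class $F\in U$. After reflections in roots of $N$, we may assume that $F$ is non-negative on all effective roots of $N$.

Suppose that $F\cdot B<0$ for a $(-2)$-curve $B$. Then $B\ne\sigma B$, and $B+\sigma B$ is not nef, so its square is $-2$ or $-4$. But $\operatorname{Pic}X=N\oplus N^\perp$ gives $B+\sigma B\in2N$, a contradiction. Hence $F$ is nef.

Its fibration has two fibres of type $II^*$, whose components have classes in $N$. We place them at $t=0,\infty$. The effective root of $U$ has degree one on $F$, so an invariant divisor in its class contains a stable section $O$.

A non-trivial involution of $\mathbf P^1$ has only one fixed point in characteristic two. So $\sigma$ acts trivially on the base. A cuspidal cubic has no involution fixing a smooth point, and the only involution of an elliptic curve fixing the origin is $-1$. Thus the fibration is elliptic and $\sigma=-1$.

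By Tate's algorithm, at each of the two fibres we can make $a_1,a_2,a_3,a_4,a_6$ vanish to orders at least $1,2,3,4,5$, the last exactly. The substitution is $x\mapsto x+\rho_4$, $y\mapsto y+\rho_2x+\rho_6$, with $\rho_{2i}$ prescribed modulo the $i$-th power of the local parameter. A form $\rho_{2i}$ of degree $2i$ can meet both prescriptions at once. This gives the equation.

The two fibres and $O$ form a chain $L_1,\dots,L_{17}$ with $L_9=O$, together with curves $B_1,B_2$ attached to $L_3,L_{15}$. All nineteen curves are stable.

Two adjacent ones are not both pull-backs, because their intersection number is odd. They are not both double, by Lemma 1.6. So the double curves among them form one colour class of this tree. The two classes have nine and ten elements, and $w=9$. Hence $C=L_1+L_3+\dots+L_{17}$.

By (1.2), $R$ has the same intersection numbers with these curves as
$$R_0=B_1+B_2+2(L_1+L_2+L_{16}+L_{17})+4(L_3+L_5+\dots+L_{15})+3(L_4+L_6+\dots+L_{14}).$$
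The curves generate $N$, so $R\sim R_0$.

If $\alpha\ne0$, then $x=\beta t^2/\alpha$ defines a horizontal fixed curve $B\ne O$. It meets both reducible fibres, and all coefficients of $R_0-C$ are positive. Thus $M\cdot B\ge2$, and $m<19$ by Lemma 5.1.

If $\alpha=0$, then $\beta\neq0$, and all fixed curves are among the nineteen. So $R-R_0$ is an integral multiple of the difference of the two fibres. The curves $B_i$ have multiplicity three in the fibres and one in $R_0$. Since $R$ is effective, $R=R_0$ and $m=19$. ∎

**Example 5.3.** We construct pairs with $m=2n+1$ for $1\le n\le8$. We need a smooth rational surface $S$ with an anticanonical cycle
$$A=D_1+H_1+D_2+\dots+H_{n-1}+D_n+H'+H'',$$
in which $D_i^2=-4$ and the other components have square $-1$.

For $n=1$ and $n=2$, start from the toric boundaries of $\mathbf P^2$ and $\mathbf P^1\times\mathbf P^1$. For $3\le n\le8$, start from the toric surface with rays
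$$(0,-1),\ (1,-3),\ (1,-2),\dots,(1,n-6),\ (0,1),\ (-1,1),\ (-1,0).$$
Blow up the $n-1$ nodes between the first $n$ boundary components. All squares are then at least the required ones, and we lower them by blowing up smooth points of the boundary.

Put $P=-2K_S-D$. It has degree one on $H'$ and $H''$, and degree zero on the other components of $A$. We have $K_S+P\sim H'+H''+\sum H_i$, where $H'+H''$ is a fibre of a ruling and the $H_i$ are fixed components. So $h^0(K_S+P)=2=\chi(K_S+P)$, and $H^1(K_S+P)=0$.

Thus every section of $P|_A$ extends to $S$. Choose $b'\in H^0(P)$ with no zero on the chain from $D_1$ to $D_n$. Let $s,d$ be equations of $A,D$, and consider $z^2+sz=d\cdot b'$.

This surface is smooth above $D$, where the right side vanishes simply. On each other component of $A$, the right side restricts to a binary quadratic form with distinct zeros. The pull-back of that component is therefore a smooth Cartier divisor, and the surface is smooth along it. We get a K3 surface with $2n+1$ fixed curves.

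## §6. Lifting to characteristic zero

**Lemma 6.1.** *Let $Y$ be a smooth rational surface, and let $Z$ be a simple normal crossing divisor contained in an anticanonical divisor. Then $Y$ and the components of $Z$ lift projectively to $W$. Every line bundle lifts uniquely.*

*Proof.* The obstruction space $H^2(T_Y(-\log Z))$ is dual to
$$H^0(\Omega^1_Y(\log Z)\otimes\omega_Y)\subset H^0(\Omega^1_Y(Z+K_Y))\subset H^0(\Omega_Y^1)=0 .$$
The other assertions follow from $H^1(\mathcal O_Y)=H^2(\mathcal O_Y)=0$. ∎

**Lemma 6.2.** *A pair of Type(Big) or Type(Ell) lifts to a double covering of a smooth rational surface over $W$.*

*Proof.* If $X$ has a global equation $z^2+sz=b$, it suffices to lift $S$, $s$ and $b$. The lifted equation defines a smooth projective scheme over $W$, with the involution $z\mapsto-z-s$.

*Type(Big).* Lift $(S,D)$ by Lemma 6.1. Then $s/d$ and $b/d$ lift, by the vanishing in Lemma 2.2.

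*Cases (1) and (2) of Lemma 3.3.* The fibre of $S$ over $t=\infty$ is $A$ or $2A-D$ respectively. So $z=su$ satisfies the global equation $z^2+sz=ts^2$. The divisor of $ts^2$ is the sum of a fibre and $A$ or $D$ respectively. It is therefore enough to lift $S$ together with its fibration and the components of $A$.

A section of $S_c$ avoids the singular points of $A_c$, so it gives a $(-1)$-curve on $S$. Contract this curve. By Lemma 6.1, lift the resulting surface with the image of $A_{\rm red}$.

The image of the fibre class has $h^0=2$ and $h^1=0$, so the pencil lifts. Its base scheme is one reduced point on the special fibre, and hence a section over $W$. This section lies on the lifted curve, which supports a member of the pencil. Blowing it up gives the required lifting.

*Case (3).* Here $S$ is the blow-up of nine points, possibly infinitely near, on a smooth plane cubic $A$, and $\mathcal O_A(A)$ has order two. The curve $A$ has an equation $y^2+xy=x^3+\mu x$. Lifting $\mu$ lifts it together with its point $(0,0)$ of order two.

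Lift the plane embedding and eight of the points. Lift the ninth so that the proper transform $\mathcal A$ has normal bundle of order two. Since $H^1(S,\mathcal O(A))=0$, the restriction sequence shows that $H^0(\mathcal O(2\mathcal A))$ has rank two. So $s$ and $b$ lift.

*Case (4).* Choose the affine coordinate $t$ so that $a_1=1$. Adding a linear polynomial to $z$, we arrange that $q\equiv a_2\pmod{t^2}$. Lift the surface $S'$ from the proof of Lemma 3.2. Its anticanonical ring lifts, and we keep the same notation for the lifted Weierstrass equation, still with $a_1=1$.

Let $b_2=1+4a_2$, $b_4$ and $b_6$ be the usual Weierstrass quantities. The points of order two on the fibres satisfy
$$\xi^3+b_2\xi^2+8b_4\xi+16b_6=0,\qquad \xi=4x .$$
By Hensel's lemma there is a simple root $\xi(t)\in W[[t]]$ congruent to $-b_2$ modulo $8$. Write $\xi(t)=-1-4q_0(t)$, so that $q_0\equiv a_2\pmod2$. We can then lift $q$ to a polynomial $\tilde q$ of degree $\le2$ with $\tilde q\equiv q_0\pmod{t^2}$.

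The covering $z^2+z=x+\tilde q$ has discriminant
$$(4x-\xi(t))+4(\tilde q-q_0).$$
On the generic fibre over $W$, this vanishes to order at least two at the 2-torsion point $t=0$, $x=\xi(0)/4$. The coordinates $x,y$ of that point have valuations $-2,-3$. So it extends to a section through the base point of $|-K_{S'}|$. Let $I$ be the ideal of this section.

Trivialize the canonical bundle near the section. The double root of the equation for $z$ at our point lies in $W$. After subtracting it from $z$, the equation reads $z^2+s_1z=b_1$ with $s_1\in I$ and $b_1\in I^2$. Indeed, these conditions hold after inverting $2$, and $\mathcal O/I$ and $\mathcal O/I^2$ are flat over $W$.

Blow up $I$ and divide $z$ by the equation of the exceptional divisor. This gives a flat double covering of a lifting of $S$. Its special fibre satisfies (1.1), so it is $X$. ∎

**Lemma 6.3.** *Let $k=\overline{\mathbf F}_2$. If $X^\sigma$ is finite and non-empty, or if the pair is of Type(Exc), then $(X,\sigma)$ lifts to characteristic zero.*

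*Proof.* Let $\Omega\subset\operatorname{Pic}X$ be the anti-invariant sublattice. Put $H=H^2_{\rm cris}(X/W)$, with Frobenius $\Phi$.

**Claim(1).** *The $(-1)$-eigenspace of $\sigma$ on second cohomology has dimension eight and is spanned by $\Omega$.*

For Type(Exc), the invariant part has dimension $b_2(S)=14$. For a finite fixed scheme, the Lefschetz formula and Lemma 1.3(2) give trace $6$ on $H^2$. In both cases the $(-1)$-eigenspace has dimension eight.

We show that all its slopes equal one. This is clear if the height is infinite. By Lemma 4.2, we may therefore assume that the height and $X^\sigma$ are both finite. The part of slope less than one is the simple isocrystal $H^2(X,W\mathcal O_X)\otimes\mathbf Q$, on which $\sigma$ acts by a sign.

The trace $\pi_*W\mathcal O_X\to W\mathcal O_S$ is surjective outside a finite set. So it induces a $\sigma$-invariant surjection $H^2(X,W\mathcal O_X)\to H^2(S,W\mathcal O_S)$. The target is thus finitely generated over $W$. Hence the K3 surface resolving $S$ has finite height, and the target is free of positive rank. The sign is therefore $+1$. By duality, $\sigma$ also acts trivially on the part of slope greater than one.

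It follows that, for a model over $\mathbf F_{2^e}$, the Frobenius eigenvalues on the $(-1)$-eigenspace are $2^e$ times roots of unity. The claim now follows from the Tate conjecture for K3 surfaces in characteristic two [KM, IIK].

**Claim(2).** *The lattice $\Omega$ is 2-elementary.*

For odd $\ell$, the lattice $\Omega\otimes\mathbf Z_\ell$ is an orthogonal direct summand of $H^2(X,\mathbf Z_\ell(1))$, so it is unimodular.

At the prime two, put $\varphi=\Phi/2$ and $T=\{x\in H:\varphi x=x\}$. The map $\operatorname{Pic}X/2\operatorname{Pic}X\to H/2H$ is injective [De]. So $\Omega\otimes\mathbf Z_2$ is the whole anti-invariant part of $T$. Its dual is $\frac12(1-\sigma)T^\vee$. It therefore suffices to prove that $\sigma$ acts trivially on $T^\vee/T$.

In finite height, $T\otimes W$ is the slope one summand of $H$, so $T$ is unimodular.

In infinite height, $T=\operatorname{Pic}X\otimes\mathbf Z_2$ has rank 22, and $T^\vee/T$ is killed by $2$ [A1, RS]. We use the argument given by Ogus [O] and Nygaard [Ny] for odd primes. Put
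$$Q=H/(T\otimes W)\subset V=(T^\vee/T)\otimes k .$$
This subspace has three properties.

- $Q=Q^\perp$, because $H$ is unimodular.
- $Q\cap\varphi Q$ has codimension one in $Q$, because the Hodge numbers of $H$ are $1,20,1$.
- $Q$ contains no non-zero $\varphi$-stable subspace, because such a subspace is defined over $\mathbf F_2$ and $T^\vee\cap H=T$.

Consequently the spaces $Q_i=Q\cap\varphi Q\cap\dots\cap\varphi^iQ$ drop in dimension by one at each step, and $\varphi Q_{i-1}=Q_i+\varphi Q_i$ whenever $Q_i\ne0$. The last non-zero $Q_i$ is a line, and the span of its $\varphi$-translates contains $Q$. The orthogonal of this span is a $\varphi$-stable subspace of $Q$, so the span is $V$.

The involution $\sigma$ preserves the line, and acts trivially on it since $p=2$. As $\sigma$ commutes with $\varphi$, it acts trivially on $V$. This proves Claim(2).

Choose an invariant ample class $h$. In any positive characteristic, a K3 surface lifts to a discrete valuation ring of characteristic zero together with any saturated sublattice of its Picard group which has rank at most nine and contains an ample class ([Br, §7]; see also [LO]). Apply this to the saturation of $\Omega\oplus\mathbf Zh$, and regard the generic fibre as a complex surface.

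By Claim(2), the map equal to $-1$ on $\Omega$ and to $+1$ on $\Omega^\perp$ is an integral Hodge isometry. It fixes $h$, so by the Torelli theorem it is induced by an involution. After a finite extension of the base, this involution extends over the whole family [MM].

By Claim(1), its specialization acts on $H^2(X,\mathbf Q_\ell)$ as $\sigma$ does. The action of $\operatorname{Aut}X$ on this space is faithful [Ke, Theorem 1.4], so the specialization is $\sigma$. ∎

## §7. Proofs of Theorems 1, 3, 4 and 5

*Proof of Theorem 1.* Let $p=2$. Part (1) is Lemma 1.3. The models in (2) and (3) are provided by Lemmas 2.1 and 2.2 for Type(Big), by Lemma 3.3 for Type(Ell), and by Lemmas 4.1 and 3.2 for Type(Exc).

Conversely, in each of the three cases $\pi_{c*}\mathcal O_{X_c}$ is an extension of $\omega_{S_c}$ by $\mathcal O_{S_c}$. The surface $S_c$ is rational with rational singularities (see [Na] for Case (a)). So $X_c$ is connected, $H^1(\mathcal O_{X_c})=0$, and $\omega_{X_c}$ is trivial. Its minimal resolution is a K3 surface with an involution having rational quotient. By Lemma 1.3, this involution fixes a curve.

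The case $p=0$ is [Z, Theorem 1], so let $p$ be odd. Then $\sigma$ is non-symplectic. Linearization at the fixed points shows that $S$ is smooth and that $R=X^\sigma\sim-\pi^*K_S$ is a smooth curve. Also $H^1(\mathcal O_S)=0$, and (1) follows.

If $R$ has a component $M$ of genus at least two, its other components are $(-2)$-curves, and the proof of Lemma 2.1 applies. If $R$ has an elliptic component, the proof of Lemma 3.1 applies to its pencil.

Suppose that all components of $R$ are rational. The pair lifts projectively to $W$ with all its invariant line bundles, because $\sigma$ is tame and $H^2(T_X)=H^2(\mathcal O_X)^\sigma=0$. By [Z, Lemma 2.9], the geometric generic fibre has an invariant elliptic pencil orthogonal to the fixed curves. It specializes to an effective invariant class $F$ with $F^2=F\cdot R=0$. This class is non-negative on every effective invariant root, since such roots lift to effective classes.

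If $F\cdot B<0$ for a $(-2)$-curve $B$, then $B\neq\sigma B$, and $B+\sigma B$ is neither a root nor nef. So $B$ is disjoint from $\sigma B$, and hence from $R$. The product of the reflections in $B$ and $\sigma B$ commutes with $\sigma$, fixes $R$, and permutes the effective invariant roots. It also lowers the degree of $F$. After finitely many such steps $F$ is nef, and the proof of Lemma 3.1 applies again. ∎

*Proof of Theorem 3.* Part (1) follows from Lemmas 1.6 and 3.3 and Examples 3.4 and 4.3. The bound in (2) is Lemma 5.1. The values $1\le m\le18$ are realized in Examples 3.4, 4.3 and 5.3.

Let $m=19$. By Lemmas 5.1 and 5.2, $X$ has the equation of Lemma 5.2 with $\alpha=0$. Divide $x$ and $y$ by $t^2$ and $t^3$. A constant change of Weierstrass coordinates and a rescaling of $t$ then give
$$y^2+y=x^3+t+\lambda/t,\qquad\lambda\ne0 .$$
This is equivalent to the equation in (3).

Conversely, that equation defines a K3 surface whose only singular fibres are two of type $II^*$. The inversion acts by $-1$ on the Mordell–Weil lattice. So $N=U\oplus E_8^2$, and $m=19$ by Lemma 5.2.

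The pair determines the fibration, since the two fibres are the only configurations of type $II^*$ among the fixed curves. The generic fibre is the quadratic twist of the supersingular curve $y^2+y=x^3$ by the function field of
$$E_\lambda:\ v^2+v=t+\lambda/t .$$
This field is recovered as the splitting field of the 3-torsion. Since $j(E_\lambda)=\lambda^{-2}$, the pair determines $\lambda$. The twist also gives the Kummer description stated in the Introduction. ∎

*Proof of Theorem 4.* Part (2) is Lemma 6.2.

For (3), Lemma 4.2 shows that $X$ is supersingular. The invariant lattice of a non-symplectic lifting would be a 2-elementary primitive sublattice of the K3 lattice, of rank 14. It would specialize to a sublattice of finite index in $N$, contrary to Lemma 4.2.

For (1), first let $k=\overline{\mathbf F}_2$. A free involution lifts, because every Enriques surface lifts projectively to characteristic zero [Li] and étale coverings lift with it. All other involutions lift by Lemmas 6.2 and 6.3.

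For general $k$, consider the stack of K3 surfaces with an involution and an invariant polarization of given degree. It is of finite type over $\mathbf Z$. The closure of its characteristic zero part contains all closed points of characteristic two, and hence the whole fibre at two. So the deformation ring of a polarized pair over $k$ has a prime ideal not containing $2$. It therefore admits a local homomorphism to a finite extension of $W$. ∎

*Proof of Theorem 5.* Type(Exc) is settled by Lemma 4.2 and Example 4.3. For the other types, (1.3) gives $r+a\le22-2g\le20$.

The triple $(10,10,0)$ is impossible. By Lemma 1.4 it would give $w=0$ and $K_S\in2\operatorname{Pic}S$, whereas $S$ contains a $(-1)$-curve. Nikulin's table [Ni] contains 64 triples with $r+a\le20$. It remains to realize the other 63.

The triple $(14,6,0)$ appears in Example 3.4. For $(18,2,0)$, apply that example to the $I_8$ fibre $\overline D_0+\dots+\overline D_7$ of $y^2+xy=x^3+t^4x$. Let the zero section $O$ meet $\overline D_0$. The 2-torsion section $O'=(0,0)$ meets $\overline D_4$, and meets the identity component of the other singular fibre, which has type $III$. Hence
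$$2(O'-O)\sim-2K_{S_c}-(\overline D_1+2\overline D_2+3\overline D_3+4\overline D_4+3\overline D_5+2\overline D_6+\overline D_7).$$
So $K_{S_c}\equiv\overline D_0+\overline D_2+\overline D_4+\overline D_6$ modulo $2$. After blowing up the nodes, $K_S\equiv D_0+D_2+D_4+D_6$ modulo $2$. Thus $R\in2N$ and $\delta=0$.

Let $N$ be any remaining lattice. Adding copies of $\langle-2\rangle$ turns it into $N_n=(10+n,10-n,1)$, where $n=(r-a)/2$. The complement of $N_n$ in the K3 lattice is $U\oplus\langle2\rangle\oplus\langle-2\rangle^{9-n}$. Hence $N$ embeds primitively in $N_9$.

Let $X$ be the surface of Example 3.4 with $n=9$, whose invariant lattice is $N_9$. On $H^2(\mathcal O_X)=z\cdot H^2(\mathcal O_S(-A))$, Frobenius acts by $z\eta\mapsto zs\eta^2$. This is the Frobenius of $H^1(\mathcal O_A)$, which is bijective because $A$ is a cycle. So $X$ is ordinary.

We now deform $X$; the same device is used by Vlachos [V]. After reflections, $N\subset\operatorname{Pic}X$ contains a nef and big class. In finite height, the deformations preserving a primitive sublattice of rank $r$ form a smooth space of dimension $20-r$ [LM, Proposition 4.1]. This family is algebraizable, since quasi-polarized K3 surfaces form an algebraic stack [Ma, Proposition 2.1].

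Its geometric generic fibre $X'$ is ordinary and has $20-r$ moduli. The same dimension formula, applied to $\operatorname{Pic}X'$, gives $\rho(X')\le r$. Therefore $\operatorname{Pic}X'=N$.

Lift $X'$ with its Picard group [LM, Corollary 4.2]. By [Ni], the geometric generic fibre has an involution with invariant lattice $N$ which fixes a curve. By [MM], it specializes to an involution of $X'$ with the same properties.

Finally, spread this pair out over a variety defined over $\overline{\mathbf F}_2$. By Lemma 1.4, the invariants $(r,a,\delta)$ are constant on a dense open subset. A closed point of that subset gives the required pair over $\overline{\mathbf F}_2$, and hence over $k$. ∎
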